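\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Weak and viscosity solutions: the sharp range]{The sharp range for the equivalence of weak and viscosity solutions of the double phase equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
-\dive(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=f(x,u,Du),\qquad 1<p\le q<\infty,
$$
where $0\le a\in C^1$ and $f$ is any continuous function of natural growth in the gradient. We prove that locally bounded viscosity and weak supersolutions coincide if
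$q\le p+\max\{1,\frac{p-1}{n-1}\}$.
No continuity of the supersolution, monotonicity of $f$, comparison principle or condition on the zero set of $a$ is assumed. The bound is optimal for every $n\ge2$ and $p>1$: for each larger $q$ we construct a coefficient and a continuous viscosity solution of finite energy, with $f=0$, that is not a weak solution. The sharp bound is also found when a root $a^{1/\kappa}$ is of class $C^1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^n$, $n\ge2$, be open. This paper determines the exponents $1<p\le q<\infty$ for which the weak and the viscosity solutions of
\begin{equation}\label{main}
-\dive(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=f(x,u,Du)\quad\text{in }\Omega
\end{equation}
are the same. The coefficient $a\ge0$ is of class $C^1$ and $f$ is continuous, so that both notions make sense.

The operator in \eqref{main} is associated with the energy density
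$$
H(x,\xi):=|\xi|^p+a(x)|\xi|^q,
$$
which goes back to Zhikov \cite{Zhi86,Zhi95} and has $(p,q)$-growth in the sense of Marcellini \cite{Mar91}. For $a\in C^{0,\alpha}$, Colombo and Mingione \cite{CM15a,CM15b} proved the regularity of minimizers when $q-p$ is small in terms of $\alpha$; see also \cite{BCM18}. For large $q-p$, minimizers can have fractal singular sets \cite{FMM04}. Balci, Diening and Surnachev \cite{BDS20} found a Lavrentiev gap whenever $q>p+\alpha\sigma$, where
\begin{equation}\label{sigma}
\sigma:=\max\Big\{1,\frac{p-1}{n-1}\Big\}.
\end{equation}
Conversely, smooth functions are dense in the energy space if $q\le p+\alpha\sigma$. This is due to Bul\'\i\v cek, Gwiazda and Skrzeczkowski \cite{BGS22} for $p\le n$, and to H\"ast\"o and Ok \cite{HO26} for $p>n$. Coefficients that vanish faster or are smoother are treated in \cite{BCFM24,Bor25}.

Weak and viscosity solutions were shown to agree by Ishii \cite{Ish95} for linear equations and by Juutinen, Lindqvist and Manfredi \cite{JLM01} for the $p$-Laplacian. Julin and Juutinen \cite{JJ12} found a direct proof by inf-convolution, which was extended to variable exponents and to lower-order terms in \cite{Sil18,MO19,Sil21}. The double phase equation with $f=0$ was studied by Fang and Zhang \cite{FZ22}.

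Our starting point is the work of Fang, R\u adulescu and Zhang \cite{FRZ24}. They proved that a \emph{locally Lipschitz} viscosity supersolution of \eqref{main} is a weak supersolution if $a>0$, $q\le p+p/n$, and $f$ is uniformly continuous, decreasing in $u$, Lipschitz in $Du$ and of growth $|Du|^{p-1}+a|Du|^{q-1}$. They verified the Lipschitz hypothesis for bounded solutions when $q\le p+\frac12$, and obtained the converse implication assuming a comparison principle. The strongest later result known to us is that of Sen and Siltakoski \cite{SS25}, who treat the parabolic equation with $q\le p+1$ and allow some Lipschitz coefficients. In their equivalence theorem $\partial\{a=0\}$ is a null set, $f$ does not depend on $u$ and grows strictly more slowly than $H$, and for $q=p+1$ supersolutions are assumed to be Lipschitz in space. As far as we know, it was not known whether any bound on $q$ is needed for a continuous viscosity solution to be a weak solution.

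We use two hypotheses. The first is that, for some $\kappa\ge1$,
\begin{equation}\label{Ha}
a\ge0,\qquad a^{1/\kappa}\in C^1(\Omega),\qquad q\le p+\kappa\sigma .
\end{equation}
The main case is $\kappa=1$, in which $a$ is an arbitrary nonnegative $C^1$ function. The second is that $f$ is continuous and has natural growth: for each compact $E\subset\Omega\times\R$ there is $C_E$ such that
\begin{equation}\label{Hf}
|f(x,\tau,\xi)|\le C_E\,(1+H(x,\xi))\qquad\text{for }(x,\tau)\in E,\ \xi\in\R^n .
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{Ha} and \eqref{Hf}, and let $u:\Omega\to\R$ be locally bounded and lower semicontinuous. The following are equivalent:
\begin{itemize}
\item[(i)] $u$ is a viscosity supersolution of \eqref{main};
\item[(ii)] $u$ is a weak supersolution of \eqref{main}, and $u(x)=\eliminf_{y\to x}u(y)$ for every $x\in\Omega$.
\end{itemize}
The symmetric statement holds for subsolutions. In particular, a continuous function is a viscosity solution if and only if it is a weak solution.
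\end{theorem}

The last condition in (ii) only selects the representative of $u$. Since $p/n\le\sigma$, Theorem \ref{thm1} contains the equivalence results of \cite{FRZ24}, and for $p>n$ its range extends beyond $q=p+1$. If $0<a\in C^1$, then $\kappa$ is arbitrary and there is no bound on $q$. If $0\le a\in C^{1,\alpha}$, then locally $|Da|\le Ca^{\alpha/(1+\alpha)}$, so every $\kappa<1+\alpha$ is admissible.

The second theorem shows that the bound on $q$ cannot be improved for any values of the parameters.

\begin{theorem}\label{thm2}
Let $n\ge2$, $p>1$, $\kappa\ge1$ and $q>p+\kappa\sigma$. There are a ball $B\subset\R^n$, a coefficient $a\ge0$ with $a^{1/\kappa}\in C^1(B)$, and a function $u\in C(B)\cap W^{1,H}(B)$ that is a viscosity solution of \eqref{main} in $B$ with $f=0$, but is not a weak supersolution.
\end{theorem}

\begin{remark}
For $p\le n$ the growth in \eqref{Hf} is optimal too. Let $a=0$, $r>p$ and $\gamma=\frac{r-p}{r-p+1}$. For a suitable $c>0$, the function $c|x|^\gamma$ is a weak solution of $-\Delta_pu=-|Du|^r$. It is not a viscosity supersolution, since every $C^2$ function vanishing at the origin touches it from below there. On the other hand, we do not decide whether further smoothness of $a$ itself, such as $a\in C^\infty$, allows $q\ge p+2\sigma$.
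\end{remark}

The usual inf-convolution produces an error that cannot be controlled by the energy in the whole range \eqref{Ha}. We use it only for Lipschitz supersolutions, for which no bound on $q$ is needed (Proposition \ref{lip}). The main new step is that an inf-convolution with a suitable \emph{concave} kernel turns a bounded supersolution into a Lipschitz supersolution of exactly the same equation (Lemma \ref{trunc}). The gain from concavity is the mechanism of Ishii and Lions \cite{IL90}, applied here to a single supersolution. For $p>n$ this step requires H\"older continuity with exponent $\frac{p-n}{p-1}$, which we obtain by a continuity argument in the height of a truncation. In Theorem \ref{thm2} the function $u$ has a sink on a set at which no test function can touch it. The geometry is inspired by \cite{Zhi95,FMM04,BDS20}, but we need pointwise barriers, and the construction is self-contained.

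Section \ref{sec2} contains the definitions and the basic computation for inf-convolutions. The two implications of Theorem \ref{thm1} are proved in Sections \ref{sec3} and \ref{sec4}, and Theorem \ref{thm2} is proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Throughout, $0\le a\in C^1(\Omega)$ and $f$ is continuous. Hypotheses \eqref{Ha} and \eqref{Hf} are in force only where stated. We write $\hat\xi=\xi/|\xi|$, and $[v]_{\theta,E}$ is the $C^{0,\theta}$ seminorm of $v$ on $E$. We set
$$
\theta:=1-\frac1\sigma,
$$
so that $\theta=0$ if $p\le n$ and $\theta=\frac{p-n}{p-1}$ if $p>n$.

\subsection{Function spaces}
The space $W^{1,H}(\Omega)$ consists of the weakly differentiable functions $u$ such that $u$ and $Du$ belong to both $L^p(dx)$ and $L^q(a\,dx)$, with the corresponding norm. The closure of $C_0^\infty(\Omega)$ in it is $W_0^{1,H}(\Omega)$. Put
$$
A(x,\xi):=|\xi|^{p-2}\xi+a(x)|\xi|^{q-2}\xi,\qquad
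\mathcal D(x,\xi,\zeta):=\langle A(x,\xi)-A(x,\zeta),\xi-\zeta\rangle .
$$
If $|\zeta|$ is bounded and $|\xi-\zeta|\ge\delta>0$, then $\mathcal D$ has a positive lower bound. Young's inequality gives
\begin{equation}\label{young}
H(x,\xi)\le2\mathcal D(x,\xi,\zeta)+C(p,q)H(x,\zeta).
\end{equation}
We need a consequence of Morrey's inequality.

\begin{lemma}\label{morrey}
Let $p>n$, let $B$ be a ball and $v\in W^{1,p}(B)$. If
$\int_{B\cap\{k<v<l\}}|Dv|^p\,dx\le N(l-k)$ for all $k<l$, then $[v]_{\theta,B}\le C(n,p)N^{1/(p-1)}$.
\end{lemma}

\begin{proof}
Let $k=v(y)<v(x)=l$. Morrey's inequality for $\min\{\max\{v,k\},l\}$ gives $(l-k)^p\le C|x-y|^{p-n}N(l-k)$.
\end{proof}

\subsection{Notions of solutions}

\begin{definition}
A locally bounded $u\in W^{1,H}_{\rm loc}(\Omega)$ is a \emph{weak supersolution} of \eqref{main} if $f(\cdot,u,Du)\in L^1_{\rm loc}(\Omega)$ and
\begin{equation}\label{weak}
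\int_\Omega\langle A(x,Du),D\varphi\rangle\,dx\ge\int_\Omega f(x,u,Du)\varphi\,dx\qquad\text{for }0\le\varphi\in C_0^\infty(\Omega).
\end{equation}
\end{definition}

If $u$ is locally Lipschitz, mollification extends \eqref{weak} to all nonnegative $\varphi\in W^{1,1}$ with compact support. For $\eta\ne0$ let
\begin{gather*}
\mu_x:=|\eta|^{p-2}+a(x)|\eta|^{q-2},\qquad
\lambda_x:=(p-1)|\eta|^{p-2}+(q-1)a(x)|\eta|^{q-2},\\
\mathbb A_x:=D_\xi A(x,\eta)=\lambda_x\,\hat\eta\otimes\hat\eta+\mu_x(I-\hat\eta\otimes\hat\eta).
\end{gather*}
The left-hand side of \eqref{main} is $F(x,Du,D^2u)$, where
$$
F(x,\eta,X):=-\tr(\mathbb A_xX)-|\eta|^{q-2}\langle\eta,Da(x)\rangle .
$$
We denote by $J^{2,\mp}u(x)$ the second-order subjet and superjet of \cite{CIL92}.

\begin{definition}
A lower semicontinuous $u:\Omega\to\R$ is a \emph{viscosity supersolution} of \eqref{main} if
\begin{itemize}
\item[(V1)] $F(x,\eta,X)\ge f(x,u(x),\eta)$ whenever $(\eta,X)\in J^{2,-}u(x)$ and $\eta\neq0$;
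\item[(V2)] $f(x,u(x),0)\le0$ whenever $u$ is constant near $x$.
\end{itemize}
\end{definition}

In both senses, $u$ is a \emph{subsolution} if $-u$ is a supersolution with right-hand side $-f(x,-\tau,-\xi)$, and a \emph{solution} if it is both. It therefore suffices to prove Theorem \ref{thm1} for supersolutions.

Some condition at critical points is necessary, for under (V1) alone constants would solve \eqref{main} for every $f$. Condition (V2) is that of Birindelli and Demengel \cite{BD04}. It follows from the limit condition of \cite{JJ12}, which is also used in the proof of \cite[Lemma 3.3]{FRZ24}. The next lemma is of a standard type. In Sections \ref{sec2} and \ref{sec3} we fix $s>\max\{2,\frac p{p-1}\}$.

\begin{lemma}\label{crit}
If $u$ is a viscosity supersolution and $u(x)\ge u(x_0)-C|x-x_0|^s$ near $x_0$, then $f(x_0,u(x_0),0)\le0$.
\end{lemma}

\begin{proof}
Suppose that $f(x_0,u(x_0),0)>0$. Let $x_z$ minimize $u(x)+(C+1)|x-z|^s$ over a small closed ball centered at $x_0$. Then $x_z\to x_0$ and $u(x_z)\to u(x_0)$ as $z\to x_0$. If $x_z\neq z$, condition (V1) gives
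$$
f(x_z,u(x_z),\eta_z)\le C'|x_z-z|^{(s-1)(p-1)-1},\qquad |\eta_z|\le C'|x_z-z|^{s-1},
$$
which is impossible for $z$ close to $x_0$. Thus $x_z=z$, that is, $u(z)\le u(x)+(C+1)|x-z|^s$ for all $x,z$ near $x_0$. Hence $u$ is constant near $x_0$, contrary to (V2).
\end{proof}

\subsection{Inf-convolution}
Let $B\Subset\Omega$ be a ball and let $w$ be bounded and lower semicontinuous on $\overline B$. Given $\phi\in C[0,\infty)\cap C^2(0,\infty)$ with $\phi(0)=0$ and $\phi'>0$ on $(0,\infty)$, put
\begin{equation}\label{infc}
v(x):=\min_{y\in\overline B}\{w(y)+\phi(|x-y|)\}.
\end{equation}

\begin{lemma}\label{jets}
Let $w$ be a viscosity supersolution in $B$, let $x\in B$ and $(\eta,X)\in J^{2,-}v(x)$. Suppose that the minimum in \eqref{infc} is attained at $y\in B\setminus\{x\}$, and put $r=|x-y|$. Then $\eta=\phi'(r)(x-y)/r$,
$$
X\le Z:=\phi''(r)\,\hat\eta\otimes\hat\eta+\frac{|\eta|}r(I-\hat\eta\otimes\hat\eta),
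$$
and for every $n\times n$ matrix $\Gamma$,
\begin{equation}\label{gamma}
F\big(y,\eta,\Gamma^TX\Gamma-(\Gamma-I)^TZ(\Gamma-I)\big)\ge f(y,w(y),\eta).
\end{equation}
Consequently, for either choice of sign,
\begin{equation}\label{key}
\begin{split}
F(x,\eta,X)\ge{}& f(y,w(y),\eta)-\phi''(r)\big(\sqrt{\lambda_x}\pm\sqrt{\lambda_y}\big)^2\\
&-(n-1)\frac{|\eta|}{r}\big(\sqrt{\mu_x}-\sqrt{\mu_y}\big)^2-|\eta|^{q-1}|Da(x)-Da(y)|.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The function $w(y)+\phi(|\cdot-y|)$ touches $v$ from above at $x$. This identifies $\eta$ and gives $X\le Z$. For small $h$,
\begin{align*}
w(y+h)&\ge v(x+\Gamma h)-\phi(|x-y+(\Gamma-I)h|)\\
&\ge w(y)+\langle\eta,h\rangle+\tfrac12\langle X\Gamma h,\Gamma h\rangle-\tfrac12\langle Z(\Gamma-I)h,(\Gamma-I)h\rangle+o(|h|^2),
\end{align*}
so (V1) yields \eqref{gamma}. Now take
$$
\Gamma=\mp\sqrt{\lambda_x/\lambda_y}\;\hat\eta\otimes\hat\eta+\sqrt{\mu_x/\mu_y}\,(I-\hat\eta\otimes\hat\eta).
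$$
The matrices $\Gamma$, $Z$, $\mathbb A_y$ commute and $\Gamma\mathbb A_y\Gamma^T=\mathbb A_x$. Expanding \eqref{gamma} gives \eqref{key}.
\end{proof}

For $w=u$ and $\phi(r)=r^s/(s\varepsilon^{s-1})$ we write $u_\varepsilon$ for $v$, and recall its standard properties \cite{JJ12,Sil18}. It is semiconcave, hence twice differentiable a.e., and $u_\varepsilon\uparrow u$ as $\varepsilon\downarrow0$. Minimizing points satisfy $|x-y|\le r(\varepsilon)$, where $r(\varepsilon)\to0$. At a point $x$ of twice differentiability, with $\eta=Du_\varepsilon(x)$, the minimizing point $y(x)$ is unique, and
\begin{equation}\label{ueps}
x-y(x)=\varepsilon|\eta|^{\frac1{s-1}}\hat\eta,\qquad D^2u_\varepsilon(x)\le\frac{s-1}{\varepsilon}|\eta|^{\frac{s-2}{s-1}}I,
\end{equation}
where $y(x)=x$ if $\eta=0$.

\section{Viscosity solutions are weak solutions}\label{sec3}

We begin with two lemmas on Lipschitz weak supersolutions. The exponential test functions are the usual ones for natural growth; compare \cite{BMP88}.

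\begin{lemma}\label{apriori}
Let $B'\Subset B\Subset\Omega$ be balls. Let $v$ be Lipschitz in $B$, with $|v|\le M_0$ and
$$
-\dive A(x,Dv)\ge-C_0(1+H(x,Dv))\quad\text{weakly in }B .
$$
Then $\int_{B'}H(x,Dv)\,dx\le C$, and $[v]_{\theta,B'}\le C$ if $p>n$. Here $C$ depends only on $n,p,q,M_0,C_0,B',B$ and $\sup_Ba$.
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B)$ with $0\le\zeta\le1$. Testing with $\zeta^qe^{-(C_0+1)v}$ gives
$$
\int\zeta^qH(x,Dv)\,dx\le C\int\zeta^{q-1}|A(x,Dv)||D\zeta|\,dx+C .
$$
As $(q-1)\frac p{p-1}\ge q$, Young's inequality proves the energy bound on every compact subset of $B$. Next, testing with $\zeta\min\{(l-v)_+,l-k\}$ gives
$$
\int_{\{k<v<l\}}\zeta H(x,Dv)\,dx\le(l-k)\int\big(|A(x,Dv)||D\zeta|+C_0\zeta(1+H(x,Dv))\big)\,dx .
$$
The right-hand side is at most $C(l-k)$, and Lemma \ref{morrey} applies.
\end{proof}

\begin{lemma}\label{limit}
Let $v_j$ be uniformly bounded Lipschitz functions on a ball $B\Subset\Omega$ with $v_j\uparrow u$. Suppose that, for some $\epsilon_j\ge0$ tending to $0$,
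\begin{gather*}
-\dive A(x,Dv_j)\ge f(x,v_j,Dv_j)-\epsilon_j\quad\text{weakly in }B,\\
|f(x,v_j,Dv_j)|+\epsilon_j\le C_0(1+H(x,Dv_j))\quad\text{a.e. in }B .
\end{gather*}
Then $u$ is a weak supersolution of \eqref{main} in $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{apriori}, $u\in W^{1,H}_{\rm loc}(B)$, and locally $Dv_j\rightharpoonup Du$ in $L^p(dx)$ and in $L^q(a\,dx)$. Put
$$
b=2C_0+1,\qquad E_j=e^{b(u-v_j)},\qquad \mathcal D_j=\mathcal D(x,Dv_j,Du).
$$
Then $1\le E_j\le C$ and $E_j\to1$ pointwise. Test the $j$th inequality with $\zeta(E_j-1)$, where $0\le\zeta\in C_0^\infty(B)$, and use \eqref{young}. This gives
\begin{align*}
(b-2C_0)\int\zeta E_j\mathcal D_j\,dx\le{}& b\int\zeta E_j\langle A(x,Du),Du-Dv_j\rangle\,dx\\
&+\int(E_j-1)\langle A(x,Dv_j),D\zeta\rangle\,dx\\
&+C\int\zeta(E_j-1)(1+H(x,Du))\,dx .
\end{align*}
The first integral on the right tends to $0$ by weak convergence and dominated convergence. The second does so because $A(x,Dv_j)$ is locally bounded in $L^{q/(q-1)}$, and the third by dominated convergence. Thus $\mathcal D_j\to0$ in $L^1_{\rm loc}$. Along a subsequence $Dv_j\to Du$ a.e., and $H(x,Dv_j)$ is locally equi-integrable by \eqref{young}. By Vitali's theorem, $A(x,Dv_j)\to A(x,Du)$ and $f(x,v_j,Dv_j)\to f(x,u,Du)$ in $L^1_{\rm loc}$.
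\end{proof}

The following proposition already contains \cite[Theorem 1.1]{FRZ24}. Its proof follows the scheme of \cite{JJ12}.

\begin{proposition}\label{lip}
Let $1<p\le q<\infty$, $0\le a\in C^1(\Omega)$, and let $f$ be continuous. Every locally Lipschitz viscosity supersolution $u$ of \eqref{main} is a weak supersolution.
\end{proposition}

\begin{proof}
Take balls $B'\Subset B\Subset\Omega$, let $L$ be the Lipschitz constant of $u$ on $\overline B$, and let $\varepsilon$ be small. Let $x\in B'$ be a point of twice differentiability of $u_\varepsilon$, and put $\eta=Du_\varepsilon(x)$ and $r=|x-y(x)|$. From $\phi(r)\le Lr$ we get $|\eta|\le sL$.

Suppose that $\eta\ne0$. Then $\phi''(r)=(s-1)|\eta|/r$ and
$$
\big(\sqrt{\lambda_x}-\sqrt{\lambda_y}\big)^2+\big(\sqrt{\mu_x}-\sqrt{\mu_y}\big)^2\le Cr^2|\eta|^{2q-p-2}.
$$
With the minus sign, the error terms in \eqref{key} are thus at most
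$$
Cr|\eta|^{2q-p-1}+|\eta|^{q-1}|Da(x)-Da(y)|,
$$
which tends to $0$ uniformly as $\varepsilon\to0$. Also $|u(y)-u_\varepsilon(x)|\le Lr$. Hence there are numbers $\epsilon(\varepsilon)\to0$ such that
\begin{equation}\label{ptw}
F(x,Du_\varepsilon,D^2u_\varepsilon)\ge f(x,u_\varepsilon,Du_\varepsilon)-\epsilon(\varepsilon)\quad\text{a.e. in }B'\cap\{Du_\varepsilon\ne0\}.
\end{equation}
If $\eta=0$, then $u_\varepsilon(x)=u(x)$, and Lemma \ref{crit} gives $f(x,u_\varepsilon(x),0)\le0$.

Choose a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and put $A_\delta(x,\xi)=\chi(|\xi|/\delta)A(x,\xi)$. This field is $C^1$, and
$$
D_\xi A_\delta=\chi\,D_\xi A+\delta^{-1}\chi'\,|A|\,\hat\xi\otimes\hat\xi\ge0 .
$$
The mollifications $h_k$ of $u_\varepsilon$ have bounded gradients and Hessians bounded above, so $-\dive A_\delta(x,Dh_k)$ is bounded below uniformly in $k$. Their first and second derivatives converge a.e.\ to those of $u_\varepsilon$. For $0\le\varphi\in C_0^\infty(B')$, Fatou's lemma gives
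\begin{align*}
\int\langle A_\delta(x,Du_\varepsilon),D\varphi\rangle\,dx\ge{}&\int\varphi\,\chi F(x,Du_\varepsilon,D^2u_\varepsilon)\,dx\\
&-\int\varphi\,\delta^{-1}\chi'|A(x,Du_\varepsilon)|\,\langle D^2u_\varepsilon\,\hat\eta,\hat\eta\rangle\,dx,
\end{align*}
where $\chi$ and $\chi'$ are evaluated at $|Du_\varepsilon|/\delta$. By \eqref{ueps}, the last integral is at most $C_\varepsilon\delta^{p-1-1/(s-1)}$, which tends to $0$ with $\delta$. Using \eqref{ptw} and the sign of $f$ on $\{Du_\varepsilon=0\}$, we obtain
$$
-\dive A(x,Du_\varepsilon)\ge f(x,u_\varepsilon,Du_\varepsilon)-\epsilon(\varepsilon)\quad\text{weakly in }B'.
$$
The right-hand sides are uniformly bounded, so Lemma \ref{limit} completes the proof.
\end{proof}

We now introduce the concave kernels. For $\Lambda,L>0$ let
$$
\phi_L(r):=\int_0^r(L^{-\sigma}+\sigma\Lambda t)^{-1/\sigma}\,dt,\qquad\text{so that}\quad 0<\phi_L'\le L,\quad\phi_L''=-\Lambda(\phi_L')^{1+\sigma}.
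$$
These functions increase with $L$. If $p\le n$, then $\phi_L(r)\to\infty$ as $L\to\infty$, for each $r>0$. If $p>n$, then
\begin{equation}\label{phiinf}
\phi_L(r)\to\theta^{-1}(\sigma\Lambda)^{-1/\sigma}r^\theta\quad\text{uniformly on bounded sets}.
\end{equation}
We denote by $w^L$ the function \eqref{infc} with $\phi=\phi_L$. It is $L$-Lipschitz, and $\min w\le w^L\le w$.

\begin{lemma}\label{trunc}
Assume \eqref{Ha} and \eqref{Hf}, and fix a ball $B\Subset\Omega$ and $M_0>0$. Let $\Lambda>0$ be arbitrary if $p>n$, and sufficiently large if $p\le n$. There are $R_0,L_0>0$ with the following property. Let $0<R\le R_0$ and $L\ge L_0$. Let $w$ be lower semicontinuous on $\overline B$ and a viscosity supersolution in $B$, with $|w|\le M_0$ and
\begin{equation}\label{star}
w(x)-w(y)<\phi_L(|x-y|)\qquad\text{for }x,y\in\overline B,\ |x-y|\ge R .
\end{equation}
Then $w^L$ is a viscosity supersolution of \eqref{main} in $\{x\in B:\dist(x,\partial B)>R\}$.
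\end{lemma}

\begin{proof}
Put $b=a^{1/\kappa}$, let $T=|\eta|\ge1$, and write $\beta=bT^{(q-p)/\kappa}$. By \eqref{Ha}, for $x\in\overline B$,
\begin{equation}\label{struct}
\frac{|Da(x)|T^{q-2}}{\mu_x}=\kappa|Db|\frac{\beta^{\kappa-1}}{1+\beta^\kappa}T^{\frac{q-p}\kappa}\le\kappa|Db|\min\{T^\sigma,b^{-1}\}\le\epsilon(T)T^\sigma,
\end{equation}
where
$$
\epsilon(T):=\kappa\sup_{\overline B}|Db|\min\{1,(bT^\sigma)^{-1}\}.
$$
The function $\epsilon$ is bounded. It tends to $0$ as $T\to\infty$, because $Db$ is continuous and vanishes where $b=0$. The left-hand side of \eqref{struct} is $|D_x\log\mu_x|$. Hence, for $x,y\in\overline B$ and $r=|x-y|$,
\begin{equation}\label{mudiff}
\big(\sqrt{\mu_x}-\sqrt{\mu_y}\big)^2\le|\mu_x-\mu_y|\le\epsilon(T)T^\sigma r\,(\mu_x+\mu_y).
\end{equation}

Let $\dist(x,\partial B)>R$ and $(\eta,X)\in J^{2,-}w^L(x)$, and let $y$ be a minimizing point. By \eqref{star}, $r=|x-y|<R$, so $y\in B$. If $y=x$, then $w^L(x)=w(x)$ and $(\eta,X)\in J^{2,-}w(x)$, and (V1) is inherited from $w$. If $y\ne x$, then
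$$
T=|\eta|=\phi_L'(r)\ge(L_0^{-\sigma}+\sigma\Lambda R_0)^{-1/\sigma},
$$
which is as large as we wish for small $R_0$ and large $L_0$. Since $H(x,\eta)=T^2\mu_x\ge1$, hypothesis \eqref{Hf} gives
$$
|f(x,w^L(x),\eta)|+|f(y,w(y),\eta)|\le2C_0T^2(\mu_x+\mu_y),
$$
where $C_0$ depends only on $f$, $B$ and $M_0$. We use \eqref{key} with the plus sign, together with \eqref{struct}, \eqref{mudiff} and $\lambda_x\ge(p-1)\mu_x$. The result is
$$
F(x,\eta,X)-f(x,w^L(x),\eta)\ge\big[(p-1)\Lambda-n\epsilon(T)-2C_0T^{1-\sigma}\big]T^{1+\sigma}(\mu_x+\mu_y).
$$
If $\sigma=1$, the bracket is positive for large $\Lambda$. If $\sigma>1$, it is positive for any $\Lambda$ once $T$ is large. This proves (V1).

If $w^L$ is constant in a ball, then at each point of that ball the minimizing point is $y=x$, by Lemma \ref{jets}. So $w=w^L$ there, and (V2) follows.
\end{proof}

For $p>n$ the kernels stay bounded as $L\to\infty$, so \eqref{star} is a real restriction. The next lemma removes it.

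\begin{lemma}\label{holder}
Assume \eqref{Ha}, \eqref{Hf} and $p>n$. Every locally bounded viscosity supersolution $u$ belongs to $C^{0,\theta}_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
Write $B_r=B_r(x_0)$. Let $B_{4\varrho}\Subset\Omega$ and $|u|\le M_0$ on $\overline B_{4\varrho}$. For $-M_0\le t\le M_0+1$ put
$$
\psi_t(x)=t-(2M_0+2)\varrho^{-2}|x-x_0|^2,\qquad w_t=\min\{u,\psi_t\}\quad\text{on }\overline B_{4\varrho}.
$$
Then $w_t=\psi_t$ outside $B_\varrho$. Moreover $w_t=\psi_t$ everywhere for $t=-M_0$, and $w_t=u$ near $x_0$ for $t=M_0+1$. The $w_t$ are uniformly bounded. As $\psi_t$ is concave with bounded gradient, they are all viscosity supersolutions in $B_{4\varrho}$ with the right-hand side $-C_0(1+H(x,\xi))$, for one constant $C_0$. We apply the preceding results to this equation.

Let $M_1$ be the H\"older constant given by Lemma \ref{apriori} for the balls $B_{2\varrho}\Subset B_{3\varrho}$, the constant $C_0$ and the bound $\sup_t\|w_t\|_\infty$. There is $M\ge M_1$, independent of $t$, such that $[\psi_t]_{\theta,\overline B_{4\varrho}}\le M$ and
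\begin{equation}\label{glue}
[w_t]_{\theta,B_{3\varrho/2}}\le M_1\quad\Longrightarrow\quad[w_t]_{\theta,\overline B_{4\varrho}}\le M .
\end{equation}
Indeed, two points that are neither both in $B_{3\varrho/2}$ nor both outside $B_\varrho$ are at least $\varrho/2$ apart. Choose $\Lambda$ so that the limit in \eqref{phiinf} is $3Mr^\theta$. With $R_0$ from Lemma \ref{trunc}, put $R=\min\{R_0,\varrho/2\}$ and $\delta=MR^\theta$.

Suppose that $[w_t]_{\theta,\overline B_{4\varrho}}\le M$, and let $w=w_{t'}$ with $t\le t'\le t+\delta$. Since $w_t\le w\le w_t+\delta$,
\begin{equation}\label{almost}
w(x)-w(y)\le M|x-y|^\theta+\delta .
\end{equation}
For $|x-y|\ge R$ this is at most $2M|x-y|^\theta$, so \eqref{star} holds for large $L$. By Lemma \ref{trunc} and Proposition \ref{lip}, $w^L$ is a weak supersolution in $B_{3\varrho}$. Hence $[w^L]_{\theta,B_{2\varrho}}\le M_1$. Letting $L\to\infty$, we get the same bound for
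$$
v(x):=\min_{y\in\overline B_{4\varrho}}\{w(y)+3M|x-y|^\theta\}.
$$
Let $x\in B_{3\varrho/2}$ and let $y$ attain this minimum. By \eqref{almost}, $|x-y|<R$, so $y\in B_{2\varrho}$. Since $v(y)\le w(y)$,
$$
3M|x-y|^\theta\le v(x)-v(y)\le M_1|x-y|^\theta,
$$
and therefore $y=x$. Thus $w=v$ in $B_{3\varrho/2}$, and \eqref{glue} gives $[w_{t'}]_{\theta,\overline B_{4\varrho}}\le M$.

The bound holds for $t=-M_0$, and $\delta$ does not depend on $t$. After finitely many steps it holds for $t=M_0+1$.
\end{proof}

It remains to identify the representative.

\begin{lemma}\label{rep}
A locally bounded viscosity supersolution $u$ equals $u_*(x):=\eliminf_{y\to x}u(y)$ at every point.
\end{lemma}

\begin{proof}
By lower semicontinuity $u\le u_*$, with equality at Lebesgue points. So $N=\{u<u_*\}$ is a null set. Take balls $B'\Subset B\Subset\Omega$ and a small $\varepsilon$. We claim that $y(x)\notin N$ for a.e.\ $x\in B'$.

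This is clear where $Du_\varepsilon=0$, since there $y(x)=x$. At almost every other point, \eqref{ueps} shows that $y$ is approximately differentiable, with differential $I-Z^{-1}X$. Here $X=D^2u_\varepsilon(x)$, and $Z>0$ is as in Lemma \ref{jets}. Suppose that $Xe=Ze$ for a unit vector $e$. With $\Gamma=I+\tau e\otimes e$, inequality \eqref{gamma} becomes
$$
F(y,\eta,X)-2\tau\langle\mathbb A_ye,Ze\rangle\ge f(y,u(y),\eta).
$$
This fails for large $\tau$, because $\mathbb A_y$ and $Z$ are commuting positive definite matrices. So the Jacobian of $y$ is nonzero a.e.\ in $B'\cap\{Du_\varepsilon\ne0\}$, and the area formula proves the claim.

Consequently $u_\varepsilon(x)\ge u_*(y(x))$ for a.e.\ $x\in B'$. As $u_\varepsilon$ is continuous,
$$
u(x_0)\ge u_\varepsilon(x_0)\ge\inf_{B_{2r(\varepsilon)}(x_0)}u_*\qquad\text{for every }x_0\in B'.
$$
Let $\varepsilon\to0$ and use the lower semicontinuity of $u_*$.
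\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, (i)$\Rightarrow$(ii)]
Take balls $B'\Subset B\Subset\Omega$. If $p\le n$, choose $\Lambda$ as in Lemma \ref{trunc}. If $p>n$, Lemma \ref{holder} gives $M>0$ with $[u]_{\theta,\overline B}\le M$, and we choose $\Lambda$ so that the limit in \eqref{phiinf} is $2Mr^\theta$. Fix $R\le R_0$ with $R<\dist(B',\partial B)$. In both cases $u$ satisfies \eqref{star} for large $L$, and $u^L\uparrow u$ as $L\to\infty$. By Lemma \ref{trunc} and Proposition \ref{lip}, $u^L$ is a Lipschitz weak supersolution in $B'$. Lemma \ref{limit} shows that $u$ is a weak supersolution in $B'$. The pointwise identity in (ii) is Lemma \ref{rep}.
\end{proof}

\section{Weak solutions are viscosity solutions}\label{sec4}

We first enlarge the class of test functions. For $p\le n$ the next lemma is in \cite{BGS22,BCFM24}. For $p>n$, density in this range of exponents is due to H\"ast\"o and Ok \cite{HO26} in the case of H\"older coefficients. We include a proof of the form that we need.

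\begin{lemma}\label{dense}
Assume \eqref{Ha}. Let $w\in W^{1,H}(\Omega)$ be nonnegative and bounded, with compact support. Then $w$ is the limit, in $W^{1,H}$ and a.e., of uniformly bounded nonnegative functions in $C_0^\infty(\Omega)$ supported in a fixed compact set. In particular, \eqref{weak} holds for $\varphi=w$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $w$ is supported in a ball $B\Subset\Omega$. Suppose first that $p\le n$, or that $p>n$ and $w\in C^{0,\theta}$. Then the mollifications of $w$ satisfy $|Dw_\varrho|\le C\varrho^{-1/\sigma}$, so $\varrho^\kappa|Dw_\varrho|^{q-p}\le C$. Since $a^{1/\kappa}$ is Lipschitz on $\overline B$, we have $a(x)\le C\inf_{B_\varrho(x)}a+C\varrho^\kappa$. Jensen's inequality now gives
$$
H(x,Dw_\varrho)\le C|Dw_\varrho|^p+C\inf_{B_\varrho(x)}a\,|Dw_\varrho|^q\le C\big(H(\cdot,Dw)\big)_\varrho(x).
$$
Vitali's theorem yields $w_\varrho\to w$ in $W^{1,H}$.

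For $p>n$ and general $w$, let $z_j$ minimize
$$
\int_B\Big(\frac1p|Dz|^p+\frac aq|Dz|^q+j(z-w)^2\Big)dx\qquad\text{over }z\in W^{1,H}(B).
$$
By truncation, $0\le z_j\le\sup w$. Comparison with $z=w$ shows that $z_j\to w$ in $L^2$ and that the gradient energy of $z_j$ is at most that of $w$. By weak lower semicontinuity and uniform convexity, $z_j\to w$ in $W^{1,H}(B)$. Testing the Euler--Lagrange equation with $\min\{(z_j-k)_+,l-k\}$ gives
$$
\int_{B\cap\{k<z_j<l\}}|Dz_j|^p\,dx\le2j|B|(\sup w)(l-k).
$$
So $z_j\in C^{0,\theta}(\overline B)$ by Lemma \ref{morrey}. Multiply $z_j$ by a cutoff function in $C_0^\infty(B)$ equal to $1$ on the support of $w$, and apply the first case.
\end{proof}

No comparison principle is needed for the converse implication. The test function below has small height, and this absorbs the lower-order term.

\begin{proof}[Proof of Theorem \ref{thm1}, (ii)$\Rightarrow$(i)]
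Condition (V2) is immediate from \eqref{weak}. Suppose that (V1) fails at $x_0$. Then there is $\varphi\in C^2$ with $\varphi(x_0)=u(x_0)$, $D\varphi(x_0)\ne0$ and $u-\varphi\ge|x-x_0|^4$ near $x_0$, such that
$$
F(x_0,D\varphi(x_0),D^2\varphi(x_0))<f(x_0,\varphi(x_0),D\varphi(x_0)).
$$
By continuity there are a small ball $B=B_r(x_0)$ and $\delta>0$ such that $D\varphi\ne0$ on $\overline B$ and, for $x\in B$,
\begin{equation}\label{strict}
-\dive A(x,D\varphi)\le f(x,\tau,\xi)\qquad\text{if }|\tau-\varphi(x)|\le\delta,\ |\xi-D\varphi(x)|\le\delta .
\end{equation}
For $0<m<\min\{\delta,r^4\}$, the function $w=(\varphi+m-u)_+$ has compact support in $B$, and $0\le w\le m$. It is positive on a set of positive measure, because $u(x_0)=\eliminf_{x\to x_0}u(x)$. By Lemma \ref{dense},
$$
\int_{\{w>0\}}\mathcal D(x,Du,D\varphi)\,dx\le\int_{\{w>0\}}w\,\big(-\dive A(x,D\varphi)-f(x,u,Du)\big)\,dx .
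$$
On $\{w>0\}$ we have $0\le u-\varphi<\delta$. So the integrand on the right is nonpositive where $|Du-D\varphi|\le\delta$, by \eqref{strict}. Elsewhere $\mathcal D(x,Du,D\varphi)$ has a positive lower bound, and by \eqref{Hf} and \eqref{young} the integrand is at most
$$
Cm(1+H(x,Du))\le C'm\,\mathcal D(x,Du,D\varphi).
$$
The constant $C'$ does not depend on $m$. Taking $m<1/C'$, we find that $Du=D\varphi$ a.e.\ on $\{w>0\}$. Thus $Dw=0$ and $w=0$ a.e., a contradiction.
\end{proof}

\section{Sharpness of the range}\label{sec5}

In this section $f=0$ and $q>p+\kappa\sigma$; in particular $q>2$. We write $x=(x',t)\in\R^{n-1}\times\R$. We shall construct a solution outside a compact set $K\subset\{t=0\}$ that leaves $K$ with infinite slope, upwards for $t>0$ and downwards for $t<0$.

\subsection{The coefficient}
Choose $\beta>\kappa$ with $q>p+\beta\sigma$, and put
$$
d=(n-p)_+,\qquad\gamma_0=1-\frac{\beta+n-1-d}{q-1}.
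$$
Since $n-1-d=(p-1)/\sigma$, we have $0<\gamma_0<1$ and
$$
(1-\gamma_0)(q-p)-\beta=\frac{(p-1)(q-p-\beta\sigma)}{\sigma(q-1)}>0 .
$$
Fix $\alpha$ with
\begin{equation}\label{alpha}
\alpha\ge3q,\qquad\min\{1,p-1\}(n+\alpha)\ge n\max\{1,p-1\}+2 .
\end{equation}
Then fix $\epsilon>0$ so small that $\gamma_\pm:=\gamma_0\pm\epsilon\in(0,1)$ and
\begin{equation}\label{eps}
\beta-(1-\gamma_+)(q-p)+2\epsilon(\alpha+q-p+5)<0 .
\end{equation}
Three further small parameters $\delta,h,\rho_0$ will be chosen in this order. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\approx$, do not depend on them.

Let $K\subset\{t=0\}$ be a compact set carrying a measure $\nu$ with $\nu(B_r(y))\approx r^d$ for $y\in K$ and $0<r\le1$. For $d=0$ take a point. For $0<d<n-1$ take a product of $n-1$ self-similar Cantor sets of dimension $d/(n-1)$. Put $\ell=n-2+\alpha$ and $m=\ell-d$, and define
$$
\rho(x):=\Big(\int|x-y|^{-\ell}\,d\nu(y)\Big)^{-1/m},\qquad\xi:=D\rho,\qquad s:=\frac t\rho,
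$$
with $\rho=0$ on $K$. The kernel $|x|^{-\ell}$ is the fundamental solution of $\dive(|t|^\alpha D\,\cdot\,)$, which accounts for the cancellation in \eqref{exact} below. The function $\rho$ is even in $t$ and smooth off $K$. We work in $\{\rho<2\rho_0\}$. There, summation over dyadic annuli gives
$$
\int|x-y|^{-\ell-j}\,d\nu(y)\approx\dist(x,K)^{-m-j}\qquad(j=0,1,2,3).
$$
Hence $\rho\approx\dist(x,K)$, $|s|\le C$ and $|D^j\rho|\le C\rho^{1-j}$ for $j\le3$. Differentiating, with $z=x-y$, we find
\begin{equation}\label{hess}
\xi_n=\omega s,\qquad\rho D^2\rho=\omega I+(m+1)\,\xi\otimes\xi-P,
\end{equation}
where
$$
\omega=\frac\ell m\rho^{m+2}\int\frac{d\nu}{|z|^{\ell+2}}\approx1,\qquad
P=\frac{\ell(\ell+2)}m\rho^{m+2}\int\frac{z\otimes z}{|z|^{\ell+4}}\,d\nu\ge0 .
$$
We have $\tr P=(n+\alpha)\omega$, and the last row and column of $P$ are $O(|s|)$. In particular,
\begin{equation}\label{last}
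c|s|\le|\xi|\le C,\qquad(\rho D^2\rho\,\xi)_n=\omega\xi_n+O(|s||\xi|).
\end{equation}

Define
$$
a:=\rho^\beta|s|^\alpha|\xi|^{2-q}\quad\text{for }t\ne0,\qquad a:=0\quad\text{for }t=0 .
$$
Then $c\rho^\beta|s|^\alpha\le a\le C\rho^\beta|s|^{\alpha-q+2}$, and for $t\ne0$
\begin{equation}\label{loga}
\rho D\log a=\frac\alpha s\,e_n+(\beta-\alpha)\xi-(q-2)\frac{\rho D^2\rho\,\xi}{|\xi|^2}.
\end{equation}
So $|D\log a|\le C/|t|$. As $\alpha-q+2>q>\beta$, we have $a\le C|t|^\beta$, and $a/|t|^q$ is locally bounded off $K$. It follows that
\begin{equation}\label{areg}
a^{1/\kappa}\in C^1(\{\rho<2\rho_0\}),\qquad a^{1/(q-p)}\in C^1(\{0<\rho<2\rho_0\}).
\end{equation}
Thus \eqref{Ha} holds off $K$, with $q-p$ in place of $\kappa$.

For a smooth function $w$, at points where $Dw\ne0$ and $t\ne0$,
\begin{equation}\label{split}
\dive A(x,Dw)=|Dw|^{p-2}\big(\mathcal L_pw+a|Dw|^{q-p}\mathcal Mw\big).
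\end{equation}
Here, with $e=Dw/|Dw|$,
$$
\mathcal L_rw:=\Delta w+(r-2)\langle D^2w\,e,e\rangle,\qquad\mathcal Mw:=\mathcal L_qw+\langle D\log a,Dw\rangle .
$$
On $\{t=0\}$ only the term $\mathcal L_pw$ is present.

For $0<\gamma<1$, the function $\rho^\gamma/\gamma$ has gradient $\rho^{\gamma-1}\xi$ and Hessian $\rho^{\gamma-2}Q_\gamma$, where
$$
Q_\gamma:=\rho D^2\rho+(\gamma-1)\xi\otimes\xi=\omega I+(m+\gamma)\xi\otimes\xi-P .
$$
Write $Q_\gamma[e]=\langle Q_\gamma e,e\rangle$. From \eqref{hess} and \eqref{loga} we obtain
\begin{equation}\label{exact}
\tr Q_\gamma+(q-2)Q_\gamma[\hat\xi]+\langle\rho D\log a,\xi\rangle=(q-1)(\gamma-\gamma_0)|\xi|^2 .
\end{equation}
Indeed, the terms $\pm\alpha\omega$ cancel, and so do the terms $\pm(q-2)\langle\rho D^2\rho\,\hat\xi,\hat\xi\rangle$. The remaining coefficient of $|\xi|^2$ is $m+\gamma+(q-2)(\gamma-1)+\beta-\alpha=(q-1)(\gamma-\gamma_0)$.

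By \eqref{alpha}, $\tr Q_\gamma+(p-2)Q_\gamma[e]\le-2\omega+C|\xi|^2$ for every unit vector $e$. So there is $c_0>0$ such that
\begin{equation}\label{saddle}
\tr Q_\gamma+(p-2)Q_\gamma[e]\le-\omega\qquad\text{if }|\xi|\le c_0,\ |e|=1 .
\end{equation}

\subsection{Two barriers}
Let $\chi$ be a smooth function of $|\xi|^2$ with $0\le\chi\le1$, equal to $0$ for $|\xi|\le c_0/2$ and to $1$ for $|\xi|\ge c_0$. Put $g(s)=\sqrt{s^2+h^2}$ and
$$
W:=\rho^{\gamma_-}\Big(\frac1{\gamma_-}-\delta\chi\,g(s)\Big),\qquad
V:=\rho^{\gamma_+}\Big(\frac1{\gamma_+}-\frac\delta s\Big),
$$
where $V$ is defined only for $t>0$. For small $\delta$ we have $W\approx\rho^{\gamma_-}$.

\begin{lemma}\label{super}
If $\delta$, $h$ and $\rho_0$ are small enough, then $\dive A(x,DW)\le0$ at all points of $\{0<\rho<2\rho_0\}$ where $DW\ne0$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_-$. Where $|\xi|<c_0/2$ we have $W=\rho^\gamma/\gamma$, and the claim follows from \eqref{split}, \eqref{exact} and \eqref{saddle}. Suppose now that $|\xi|\ge c_0/2$. We have $|g|\le C$, $|g'|\le1$, $sg'\ge0$ and $g''\ge0$. With $\vartheta=\rho Ds=e_n-s\xi$,
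$$
\rho^{1-\gamma}DW=\xi+O(\delta),\qquad
\rho^{2-\gamma}D^2W=Q_\gamma+O(\delta)-\delta\chi g''(s)\,\vartheta\otimes\vartheta .
$$
By \eqref{hess} and \eqref{last}, both $\partial_t\rho$ and $\rho\,\partial_t\chi$ are $O(|s|)$. Hence
$$
\frac1s\big(\rho^{1-\gamma}\partial_tW-\xi_n\big)=-\delta\chi\frac{g'(s)}s(1-\omega s^2)+O(\delta)\le C\delta .
$$
In this region $\rho D\log a=\frac\alpha se_n+O(1)$, and the direction of $DW$ is $\hat\xi+O(\delta)$. Therefore \eqref{exact} gives, for small $\delta$,
$$
\rho^{2-\gamma}\mathcal MW\le-(q-1)\epsilon|\xi|^2+C\delta\le-c .
$$

It remains to consider $\mathcal L_pW$. If $|\xi|\le c_0$, then $\rho^{2-\gamma}\mathcal L_pW\le-\omega+C\delta\le0$ by \eqref{saddle}. If $|\xi|\ge c_0$ and $|s|\le h$, then $g''\ge1/(3h)$ and $|\vartheta|\ge\frac12$. In that case $\rho^{2-\gamma}\mathcal L_pW\le C-c\delta/h\le0$ for small $h$. Finally, if $|\xi|\ge c_0$ and $|s|\ge h$, then $\rho^{2-\gamma}\mathcal L_pW\le C$, while
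$$
a|DW|^{q-p}\ge ch^\alpha\rho^{\beta-(1-\gamma_-)(q-p)}.
$$
The last exponent is negative, so \eqref{split} is negative for small $\rho_0$.
\end{proof}

\begin{lemma}\label{sub}
If $\delta$ and $\rho_0$ are small enough, then $DV\ne0$ and $\dive A(x,DV)\ge0$ in $\{t>0,\ \rho<2\rho_0,\ V\ge-W\}$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma_+$ and $\lambda=\delta/s^2$. Since $V=\rho^\gamma/\gamma-\delta\rho^{\gamma+1}/t$,
\begin{gather*}
\zeta:=\rho^{1-\gamma}DV=\big(1-(\gamma+1)\lambda s\big)\xi+\lambda e_n,\\
\rho^{2-\gamma}D^2V=Q_\gamma-\frac{2\lambda}s\,e_n\otimes e_n+O(\lambda).
\end{gather*}
We have $\zeta_n=\omega s+\lambda(1-(\gamma+1)\omega s^2)$. The last term is negative only if $s\ge c$, and then it is $O(\delta)$. So $|\zeta|\ge cs$ for small $\delta$.

We first show that
\begin{equation}\label{rotate}
Q_\gamma[\hat\zeta]-Q_\gamma[\hat\xi]\ge-C\lambda .
\end{equation}
If $\lambda s\ge\frac14$, then $\lambda\ge c$ and \eqref{rotate} is trivial. Otherwise $\hat\zeta$ is the direction of $\xi+\lambda'e_n$ with $0\le\lambda'\le2\lambda$. Then $|\hat\zeta-\hat\xi|\le4\lambda/|\xi|$. Since $\xi_n>0$, the first $n-1$ components of $\hat\zeta$ are those of $\hat\xi$ multiplied by a factor in $[0,1]$. Let $P'\ge0$ be the matrix $P$ with its last row and column replaced by zeros. Then $\langle P'\hat\zeta,\hat\zeta\rangle\le\langle P'\hat\xi,\hat\xi\rangle$, and
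$$
Q_\gamma=\omega I-P'+O(|\xi|^2+s)=\omega I-P'+O(|\xi|).
$$
These facts give \eqref{rotate}.

Next, \eqref{loga} gives $\langle\rho D\log a,\xi\rangle=O(1)$. By \eqref{last} and $\omega\xi_n=\xi_n^2/s\le|\xi|^2/s$, it also gives
$\rho\,\partial_t\log a\ge(\alpha-q+2)/s-C$. Hence
$$
\langle\rho D\log a,\zeta-\xi\rangle\ge(\alpha-q+2)\frac\lambda s-C\lambda .
$$
The term $-\frac{2\lambda}se_n\otimes e_n$ contributes at least $-2(q-1)\lambda/s$ to $\rho^{2-\gamma}\mathcal L_qV$. Combining these estimates with \eqref{exact}, \eqref{rotate} and $\alpha\ge3q$, we get
$$
\rho^{2-\gamma}\mathcal MV\ge(q-1)\epsilon|\xi|^2+\frac{4\lambda}s-C_1\lambda .
$$
For $s\le4/C_1$ the last two terms have a nonnegative sum, and for $s\ge4/C_1$ they are $O(\delta)$. So $\rho^{2-\gamma}\mathcal MV\ge cs^2$ for small $\delta$.

Finally, $\rho^{2-\gamma}|\mathcal L_pV|\le Cs^{-3}$ and $a|DV|^{q-p}\ge c\rho^{\beta-(1-\gamma)(q-p)}s^{\alpha+q-p}$. By \eqref{split} it suffices that
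$$
\rho^{\beta-(1-\gamma_+)(q-p)}s^{\alpha+q-p+5}\ge C .
$$
Where $V\ge-W$ we have $\delta\rho^{\gamma_+}/s\le C\rho^{\gamma_-}$, that is, $s\ge c\delta\rho^{2\epsilon}$. The required inequality follows from \eqref{eps} for small $\rho_0$.
\end{proof}

\subsection{The counterexample}
We use the following case of the main theorem of Harjulehto, H\"ast\"o and Lee \cite{HHL21}. If locally $a(x)\le C(a(y)+|x-y|^{q-p})$, which gives their condition (A1-$n$) for $H$, then bounded local minimizers of
$$
\mathcal P(w):=\int\Big(\frac1p|Dw|^p+\frac{a(x)}q|Dw|^q\Big)dx
$$
are locally H\"older continuous.

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1: the barriers.} Define $\underline u=\max\{V,-W\}$ for $t>0$ and $\underline u=-W$ for $t\le0$, with the value $0$ on $K$. Put $\overline u(x',t)=-\underline u(x',-t)$. Near any point of $\{t=0\}\setminus K$ we have $\underline u=-W$, since $V\to-\infty$ there. So both functions are locally Lipschitz off $K$. By Lemmas \ref{super} and \ref{sub} and the evenness of $a$, the function $\underline u$ is a viscosity subsolution and $\overline u$ is a viscosity supersolution in $\{0<\rho<2\rho_0\}$. By Proposition \ref{lip} the same is true in the weak sense.

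For $t\ge0$ and small $\rho_0$ we have $\underline u\le\rho^{\gamma_+}/\gamma_+<W=\overline u$ off $K$. By symmetry,
\begin{equation}\label{order}
-C\rho^{\gamma_-}\le\underline u<\overline u\le C\rho^{\gamma_-}\qquad\text{in }\{0<\rho<2\rho_0\}.
\end{equation}
If $y\in K$ and $t>0$ is small, then $s\approx1$ at $y+te_n$. So, for small $\delta$,
\begin{equation}\label{cusp}
\underline u(y+te_n)\ge ct^{\gamma_+},\qquad\overline u(y-te_n)\le-ct^{\gamma_+}.
\end{equation}

\emph{Step 2: a solution off $K$.} Let $G=\{\rho<\rho_0\}$ and $G_j=\{1/j<\rho<\rho_0\}$. Choose a Lipschitz function $u_0$ on $\overline G$ that equals $\overline u$ near $\partial G$ and vanishes near $K$. Let $u$ minimize $\mathcal P$ on $G$ over $u_0+W_0^{1,H}(G\setminus K)$, and let $u_j$ minimize it over $u_0+W_0^{1,H}(G_j)$. For large $j$, \eqref{order} gives $\underline u-\epsilon_j<u_0<\overline u+\epsilon_j$ on $\partial G_j$, where $\epsilon_j=2Cj^{-\gamma_-}$. Testing with $(u_j-\overline u-\epsilon_j)_+$ and $(\underline u-\epsilon_j-u_j)_+$ shows that
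$$
\underline u-\epsilon_j\le u_j\le\overline u+\epsilon_j\quad\text{a.e. in }G_j .
$$
The $u_j$ form a minimizing sequence for the problem defining $u$, so they converge weakly to its unique minimizer. Thus $\underline u\le u\le\overline u$ a.e.\ in $G$.

The function $u\in W^{1,H}(G)$ is a bounded weak solution in $G\setminus K$. By \eqref{areg}, Lemma \ref{dense} and truncation, it is a local minimizer there with respect to all compactly supported perturbations of finite energy. By \eqref{areg} and the result quoted above, it is continuous in $G\setminus K$. By \eqref{order} it is continuous in $G$ and vanishes on $K$.

\emph{Step 3: $u$ is a viscosity solution in $G$.} In $G\setminus K$ this follows from Theorem \ref{thm1} and \eqref{areg}. At a point $y\in K$ we have $u(y)=0$, and \eqref{cusp} with $\gamma_+<1$ shows that $J^{2,+}u(y)=J^{2,-}u(y)=\emptyset$. Condition (V2) is void because $f=0$.

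\emph{Step 4: $u$ is not a weak supersolution in $G$.} Suppose that it is. Then $\tilde u(x',t):=-u(x',-t)$ is a weak subsolution in $G$, with boundary datum $\underline u$. Choose $0<k<\min_{\partial G}(\overline u-\underline u)$ and put $w=(\tilde u-u+k)_+$. Approximating $u-u_0$ by functions in $C_0^\infty(G\setminus K)$, we see that $w$ is a limit in $W^{1,H}(G)$ of nonnegative Lipschitz functions with compact support in $G$. It is therefore admissible in both weak inequalities, and
$$
\int_{\{w>0\}}\mathcal D(x,D\tilde u,Du)\,dx\le0 .
$$
So $Dw=0$, and $w=0$ by Poincar\'e's inequality. But $w$ is continuous and equals $k$ on $K$, a contradiction.

By a partition of unity, $u$ fails to be a weak supersolution in some ball $B\subset G$. Together with \eqref{areg}, this proves the theorem.
\end{proof}

\end{document}
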